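\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\Ho}{\mathcal{H}_0(\D)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\bf\LARGE An elementary proof of the\\[2mm] Beurling--Riemann mapping theorem}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract.}
We give a short proof of the Beurling--Riemann mapping theorem for an arbitrary positive, continuous and bounded weight, including the extremal properties of the maximal and the minimal solution. A univalent solution is found by minimizing $g'(0)$ over bounded univalent supersolutions and testing the minimizer with one explicit square root map. Both extremal solutions then follow by applying this existence result to modified weights. The proof needs no fixed point theorem, no integral means estimates for derivatives and neither of Beurling's operations on domains.
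\end{minipage}
\end{center}

\section{Introduction}

Write $\D$ for the open unit disk and $\Ho$ for the class of analytic functions $f:\D\to\C$ with $f(0)=0$ and $f'(0)>0$. By a {\it weight} we mean a positive, continuous and bounded function $\Phi:\C\to\R$. A function $f\in\Ho$ is a {\it solution} for $\Phi$ if
\[
\lim_{z\to\xi}\big(|f'(z)|-\Phi(f(z))\big)=0\qquad\text{for every }\xi\in\partial\D .
\]
Beurling \cite{Beu} approached this free boundary problem through subsolutions and univalent supersolutions. In the form used in \cite{BKRW}, these are the members of the classes
\begin{align*}
A_\Phi&:=\Big\{f\in\Ho:\ \limsup_{|z|\to1}\big(|f'(z)|-\Phi(f(z))\big)\le0\Big\},\\
B_\Phi&:=\Big\{g\in\Ho\text{ univalent}:\ \liminf_{|z|\to1}\big(|g'(z)|-\Phi(g(z))\big)\ge0\Big\}.
\end{align*}
Functions in $A_\Phi$ need not be univalent, and functions in $B_\Phi$ need not be bounded. The univalent solutions form the set $S_\Phi:=A_\Phi\cap B_\Phi$.

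\begin{theorem}[Beurling--Riemann mapping theorem]\label{thm:main}
For every weight $\Phi$ there are univalent solutions $f^*$ and $g^*$ such that
\[
f^*(\D)=\bigcup_{f\in A_\Phi}f(\D),\qquad g^*(\D)=\bigcap_{g\in B_\Phi}g(\D).
\]
Moreover, $f^*$ is the only function that maximizes $f'(0)$ in $A_\Phi$, and $g^*$ is the only function that minimizes $g'(0)$ in $B_\Phi$.
\end{theorem}

Bauer, Kraus, Roth and Wegert \cite{BKRW} found gaps in Beurling's arguments and gave a complete proof, the only one we are aware of. Theorem \ref{thm:main} is the conjunction of their Theorems 2.2, 3.2, 4.7 and 4.8.\footnote{Numbers refer to the arXiv version of \cite{BKRW}, on which we also rely for the history of Beurling's argument. The separate results of that paper on prescribed branch points, regularity and uniqueness are neither used nor reproved here.} For related later work see \cite[Section 3]{FKR}.

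The proof in \cite{BKRW} has four stages. First, $A_\Phi$ and $B_\Phi$ are shown to be stable under Beurling's extended union and reduced intersection, by means of Smirnov domains, the Julia--Wolff lemma and kernel convergence. Second, limits of supersolutions are controlled in $H^p$, $p<1/2$, using the Hardy--Littlewood maximal theorem and estimates of Feng and MacGregor \cite{FM}. Third, Schauder's theorem yields a possibly nonunivalent solution, from which one deduces that $f^*$ is a solution. Finally, $g^*$ is approximated by maximal solutions for other weights and is identified with their limit by Privalov's theorem and a harmonic replacement.

We reverse the order of the argument and begin with a univalent solution. If a bounded supersolution $g$ is not a solution, we compose it with an explicit map of $\D$ onto $\D$ minus a small cap and obtain a smaller supersolution. Univalence is automatic, so nonunivalent solutions are not needed. Once every weight is known to have a univalent solution, we can steer the solution by changing the weight. Raising the weight pushes it over finitely many given subsolutions, and lowering the weight confines it to finitely many given supersolutions. Compactness does the rest.

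We use the Schwarz lemma, the maximum and argument principles, the theorems of Montel and Hurwitz, and Harnack's inequality. We also use Fatou's theorem that a bounded analytic function on $\D$ has angular limits almost everywhere, and Parseval's formula for these boundary values. All of this can be found in \cite{Rud}. The classical Riemann mapping theorem is not required.

Several ideas have predecessors. Minimizing $g'(0)$ over supersolutions is Beurling's idea. Testing a least supersolution by a local perturbation is standard in free boundary problems; see Caffarelli \cite{Caf} and, for the removal of caps from convex domains, Henrot and Shahgholian \cite{HS}. A recent account of Perron's method in that setting, where domains need not be simply connected, is \cite{AFS}. Composition with small explicit bump maps is familiar from the growth model of Hastings and Levitov \cite{HL}. Dividing the weight by $1+N\dist(\cdot,K)$ is a device from the proof of \cite[Theorem 4.8]{BKRW}. What we add is a cut that works with no boundary regularity at all (Lemma \ref{lem:cut}), and the deduction of both extremal statements from existence alone.

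Section \ref{sec:sub} records some consequences of the Schwarz lemma, and Section \ref{sec:super} provides compactness. Univalent solutions are constructed in \S\ref{par:exist}, the maximal one in \S\ref{par:max} and the minimal one in \S\ref{par:min}. The appendix contains an example which is not needed for the proof.

\section{Subsolutions and subordination}\label{sec:sub}

Throughout, $\Phi$ is a weight, $M:=\sup\Phi$ and $\D_r:=\{|z|<r\}$. Convergence of analytic functions means locally uniform convergence in $\D$. By the maximum principle, every $f\in A_\Phi$ satisfies
\begin{equation}\label{eq:lip}
|f'|\le M\quad\text{and hence}\quad |f|\le M\qquad\text{in }\D .
\end{equation}
In particular, $f$ extends continuously to $\overline\D$, and $\Phi\circ f$ is bounded away from $0$. If $f$ is a solution, then $|f'|$ also extends continuously, with boundary values $\Phi\circ f$.

For $f,g\in\Ho$ with $g$ univalent, we write $f\prec g$ if $f(\D)\subseteq g(\D)$.

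\begin{lemma}\label{lem:schwarz}
Let $f,g\in\Ho$ and let $g$ be univalent.
\begin{itemize}
\item[(a)] If $f\prec g$, then $f'(0)\le g'(0)$, with equality only for $f=g$.
\item[(b)] If $f_n\prec g_n$, $f_n\to f$ and $g_n\to g$, then $f\prec g$.
\item[(c)] Let $0<r,s<1$ and $f(\D_r)\subseteq g(\D_s)$. If $f(z_0)=g(\zeta_0)$ with $|z_0|=r$ and $|\zeta_0|=s$, then $|f'(z_0)|\ge s\,|g'(\zeta_0)|$.
\end{itemize}
\end{lemma}

Part (c) is a weak form of Jack's lemma \cite{Jack}.

\medskip\noindent
{\bf Proof.} (a) Apply the Schwarz lemma to $g^{-1}\circ f$.

(b) We have $f_n=g_n\circ\omega_n$ with $|\omega_n(z)|\le|z|$. Pass to a convergent subsequence of $(\omega_n)$.

(c) The function $\omega=g^{-1}\circ f$ is analytic near $\overline{\D_r}$, and $|\omega(z)|\le s|z|/r$ in $\D_r$. Thus $|\omega(z_0)-\omega(xz_0)|\ge s(1-x)$ for $0<x<1$. Letting $x\to1$ gives $|\omega'(z_0)|\ge s/r\ge s$, and the chain rule applies.\qed

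\section{Univalent supersolutions}\label{sec:super}

\begin{definition}[Defect]
For a bounded analytic function $g$ on $\D$ let
\[
u_g(z):=\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{it}-z|^2}\,\log\Phi(g(e^{it}))\,dt,\qquad z\in\D .
\]
If $g$ is univalent, the harmonic function $d_g:=\log|g'|-u_g$ is called the defect of $g$.
\end{definition}

The defect turns boundary conditions into conditions inside the disk. This leads to the following compactness statements.

\begin{theorem}\label{thm:compact}
Let $\Phi$ be a weight.
\begin{itemize}
\item[(a)] The set $\mathcal B:=\{g\in B_\Phi:|g|\le M\}$ is nonempty and compact.
\item[(b)] If $c_n>0$, $c_n\to1$ and $h_n\in S_{c_n\Phi}$, then a subsequence of $(h_n)$ converges to an element of $S_\Phi$. In particular, $S_\Phi$ is compact.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:defect}
Let $\Phi$ be a weight.
\begin{itemize}
\item[(a)] If uniformly bounded univalent functions $g_n$ on $\D$ converge to a possibly constant function $g$, then $u_{g_n}\to u_g$ pointwise.
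\item[(b)] If $g$ is bounded and univalent, then $u_g(z)-\log\Phi(g(z))\to0$ as $|z|\to1$.
\item[(c)] Let $g\in\Ho$ be bounded and univalent, and let $c>0$. Then $g\in B_\Phi$ if and only if $d_g\ge0$, and $g\in S_{c\Phi}$ if and only if $d_g\equiv\log c$.
\end{itemize}
\end{lemma}

\begin{remark}
The description of $B_\Phi$ in (c) and Theorem \ref{thm:compact} (a) correspond to \cite[Lemma 3.3 (b), (c)]{BKRW}. We derive both from the classical fact that the Dirichlet space is compactly embedded in $H^2$, whose short proof is included.
\end{remark}

\noindent
{\bf Proof of Lemma \ref{lem:defect}.}
(a) Let $|g_n|\le R$, and let $b_{n,k}$ and $b_k$ be the Taylor coefficients of $g_n$ and $g$. The area of $g_n(\D)$ is $\pi\sum_kk|b_{n,k}|^2$. Hence $\sum_kk|b_{n,k}|^2\le R^2$, and in the limit $\sum_kk|b_k|^2\le R^2$. For every $N\ge1$, therefore,
\[
\frac1{2\pi}\int_0^{2\pi}|g_n(e^{it})-g(e^{it})|^2\,dt\le\sum_{k\le N}|b_{n,k}-b_k|^2+\frac{4R^2}{N}.
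\]
So $g_n\to g$ in $L^2(\partial\D)$, and thus in measure. Since $\log\Phi$ is bounded and uniformly continuous on $\overline{\D_R}$, we get $\log\Phi\circ g_n\to\log\Phi\circ g$ in $L^1(\partial\D)$.

\smallskip
(b) Let $|a_n|\to1$. It suffices to prove the claim along a subsequence of $(a_n)$, so we may assume that the univalent functions
\[
G_n(z):=g\Big(\frac{z+a_n}{1+\overline{a_n}z}\Big)
\]
converge to some $G$. The mean value inequality on the disk $|z-a_n|<1-|a_n|$ gives
\[
\pi(1-|a_n|)^2|g'(a_n)|^2\le\iint_{2|a_n|-1<|z|<1}|g'|^2\,dx\,dy .
\]
The right side tends to $0$, because $g(\D)$ has finite area. Hence $G'(0)=0$, and by Hurwitz's theorem $G$ is the constant $w=\lim g(a_n)$. By the M\"obius invariance of the Poisson integral and (a),
\[
u_g(a_n)=u_{G_n}(0)\to\log\Phi(w)=\lim\log\Phi(g(a_n)).
\]

(c) The function $\Phi\circ g$ lies between two positive constants. By (b), the boundary conditions defining $B_\Phi$ and $S_{c\Phi}$ are therefore equivalent to $\liminf_{|z|\to1}d_g(z)\ge0$ and $\lim_{|z|\to1}d_g(z)=\log c$, respectively. Now apply the maximum principle.\qed

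\noindent
{\bf Proof of Theorem \ref{thm:compact}.}
The function $Mz$ belongs to $\mathcal B$. Let $(h_n)$ be a sequence in $\mathcal B$ or a sequence as in (b). It is uniformly bounded, in the second case by (\ref{eq:lip}). By Lemma \ref{lem:defect} (c), the numbers $\log h_n'(0)=u_{h_n}(0)+d_{h_n}(0)$ are bounded below. So a subsequence converges to a bounded univalent function $h\in\Ho$. Along this subsequence $d_{h_n}\to d_h$ by Lemma \ref{lem:defect} (a), and both assertions follow from Lemma \ref{lem:defect} (c).\qed

\section{Solutions}

\subsection{Existence of univalent solutions}\label{par:exist}

\begin{theorem}\label{thm:exist}
Every weight has a univalent solution.
\end{theorem}

The proof rests on the next lemma, in which $d$ will be the defect of a supersolution. We remove from $\D$ a small flat cap at a place where $d$ is close to its supremum. Along the middle of the cut, $d$ makes up for the small loss in the derivative. Near the two ends we only know that $d>0$, but there the corners make the derivative large.

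\begin{lemma}[Cutting lemma]\label{lem:cut}
Let $d$ be a positive harmonic function on $\D$, and let $v:\D\to\R$ be continuous with $v(z)-d(z)\to0$ as $|z|\to1$. Then there is a univalent $\omega\in\Ho$ with $\omega(\D)\subseteq\D$ and $\omega'(0)<1$ such that
\begin{equation}\label{eq:cut}
\liminf_{z\to\xi}\big(\log|\omega'(z)|+v(\omega(z))\big)\ge0\qquad\text{for every }\xi\in\partial\D .
\end{equation}
\end{lemma}

\noindent
{\bf Proof.} The involution $T(z):=(1-z)/(1+z)$ interchanges $\D$ and the right half-plane $\HP$.

\smallskip
(i) {\it Where to cut.} Let $\mu:=\sup d\in(0,\infty]$. Fix $\eta\in(0,1)$ with $2\eta<\mu$, define $\theta_0\in(0,\pi/2)$ by $|1+i\eta\tan\theta_0|=e^{2\eta}$, and put
\[
L:=\{x(\eta\cos\theta+i\sin\theta):\ 1/3\le x\le1,\ |\theta|\le\theta_0\}.
\]
This is a compact subset of $\HP$.

By the maximum principle there are points $\xi_n\in\partial\D$ and numbers $\delta_n\in(0,1)$ with $\delta_n\to0$ and $d(\xi_nT(\delta_n))\to\mu$. The harmonic functions $D_n(p):=d(\xi_nT(\delta_np))$ on $\HP$ satisfy $0<D_n\le\mu$ and $D_n(1)\to\mu$. Harnack's inequality, applied to $\mu-D_n$ if $\mu<\infty$ and to $D_n$ if $\mu=\infty$, shows that $D_n\to\mu$ uniformly on $L$.

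Take $n$ large and set
\[
\delta:=\delta_n,\qquad\lambda:=\frac1{1+\eta\sqrt{1+\delta^2}}\in(1/3,1).
\]
The lemma is invariant under rotations, so we may assume $\xi_n=1$. For $n$ large enough we then have
\begin{align}
d(T(\delta p))&\ge2\eta&&\text{for }p\in L,\label{eq:c1}\\
v(T(q))&\ge d(T(q))-\eta&&\text{for }q\in\HP,\ |q|\le\delta,\label{eq:c2}\\
\lambda(1+\delta)^{-2}&\ge e^{-\eta}.\label{eq:c3}
\end{align}
For the last inequality note that its left side tends to $1/(1+\eta)>e^{-\eta}$.

\smallskip
(ii) {\it The map.} For $q\in\HP$ the number $q^2+\delta^2$ avoids $(-\infty,0]$, so its principal square root lies in $\HP$. Define
\[
\sigma(q):=\lambda\big(q+\eta\sqrt{q^2+\delta^2}\,\big),\qquad\omega:=T\circ\sigma\circ T .
\]
Then $\sigma(\HP)\subseteq\HP$ and $\sigma(1)=1$. If $q_1,q_2\in\HP$ and $s_j:=\sqrt{q_j^2+\delta^2}$, then
\[
\sigma(q_1)-\sigma(q_2)=\lambda(q_1-q_2)\,\frac{s_1+s_2+\eta(q_1+q_2)}{s_1+s_2}.
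\]
Numerator and denominator have positive real part, so $\sigma$ is univalent. Hence $\omega$ is a univalent self-map of $\D$ with $\omega(0)=0$. With $q=T(z)$ we have
\begin{equation}\label{eq:der}
\omega'(z)=\lambda\Big(1+\frac{\eta q}{\sqrt{q^2+\delta^2}}\Big)\Big(\frac{1+q}{1+\sigma(q)}\Big)^2 .
\end{equation}
In particular, $\omega'(0)=\lambda\big(1+\eta/\sqrt{1+\delta^2}\,\big)\in(0,1)$.

\smallskip
(iii) {\it The boundary inequality.} Let $\xi\in\partial\D$ and $q:=T(\xi)\in i\R\cup\{\infty\}$. Since $d>0$, we have $\liminf_{|z|\to1}v(z)\ge0$.

Suppose $|q|>\delta$, where $q=\infty$ is allowed. The formula $\sigma(q)=\lambda q\big(1+\eta\sqrt{1+\delta^2/q^2}\,\big)$ shows that $\omega$ extends analytically to $\xi$ with $|\omega(\xi)|=1$. From $|\omega(r\xi)|\le r$ we get $|\omega'(\xi)|\ge1$, and (\ref{eq:cut}) follows.

If $q=\pm i\delta$, then $|\omega(z)|\to1$ and, by (\ref{eq:der}), $|\omega'(z)|\to\infty$ as $z\to\xi$. Again (\ref{eq:cut}) holds.

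Finally, let $q=i\delta\sin\theta$ with $|\theta|<\pi/2$. Then $\omega$ extends analytically to $\xi$, and
\[
\sigma(q)=\lambda\delta(\eta\cos\theta+i\sin\theta)\in\HP,\qquad|\sigma(q)|\le\delta .
\]
Since $|1+q|\ge1$, (\ref{eq:der}) and (\ref{eq:c3}) give $|\omega'(\xi)|\ge e^{-\eta}|1+i\eta\tan\theta|$. Together with (\ref{eq:c2}), this yields
\[
\log|\omega'(\xi)|+v(\omega(\xi))\ \ge\ \log|1+i\eta\tan\theta|+d(\omega(\xi))-2\eta .
\]
The first two terms on the right are nonnegative. If $|\theta|\ge\theta_0$, the first is at least $2\eta$. If $|\theta|\le\theta_0$, then $\sigma(q)\in\delta L$, and the second is at least $2\eta$ by (\ref{eq:c1}).\qed

\noindent
{\bf Proof of Theorem \ref{thm:exist}.}
By Theorem \ref{thm:compact} (a), some $g\in\mathcal B$ minimizes $g'(0)$ in $\mathcal B$. By Lemma \ref{lem:defect} (c), we have $d_g\ge0$ and need to show $d_g\equiv0$. Otherwise $d_g>0$ throughout $\D$. By Lemma \ref{lem:defect} (b), we may then apply Lemma \ref{lem:cut} to
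\[
d:=d_g,\qquad v:=\log|g'|-\log\Phi\circ g .
\]
The function $\tilde g:=g\circ\omega\in\Ho$ is univalent, $|\tilde g|\le M$, and
\[
\log|\tilde g'|-\log\Phi\circ\tilde g=\log|\omega'|+v\circ\omega .
\]
So $\tilde g\in\mathcal B$ by (\ref{eq:cut}). But $\tilde g'(0)<g'(0)$, a contradiction.\qed

\subsection{The maximal univalent solution}\label{par:max}

\begin{theorem}\label{thm:max}
For every weight $\Phi$ there is an $f^*\in S_\Phi$ with $f\prec f^*$ for all $f\in A_\Phi$.
\end{theorem}

\noindent
{\bf Proof.}
By Lemma \ref{lem:schwarz} (b), the sets $\{h\in S_\Phi:f\prec h\}$, $f\in A_\Phi$, are closed in the compact space $S_\Phi$. So it suffices to show that any finitely many of them have a common point. Fix $f_1,\dots,f_k\in A_\Phi$. For each $\kappa\in(0,1)$ we shall find an $h\in S_{\kappa^{-2}\Phi}$ with $f_j\prec h$ for all $j$. Letting $\kappa\to1$ then produces the common point, by Theorem \ref{thm:compact} (b) and Lemma \ref{lem:schwarz} (b).

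The set $V:=\bigcup_jf_j(\D)$ is bounded and open, so for $N>0$
\[
\Psi(w):=\kappa^{-2}\,\Phi(w)\,\big(1+N\dist(w,\C\setminus V)\big)
\]
is a weight. We claim that for large $N$
\begin{equation}\label{eq:raise}
|f_j'(z)|\le\kappa\,\Psi(f_j(z))\qquad\text{for all }z\in\D\text{ and all }j .
\end{equation}
Indeed, there is a $\rho<1$ such that $|f_j'|\le\kappa^{-1}\Phi\circ f_j$ outside $\D_\rho$, and there (\ref{eq:raise}) holds for every $N$. On the compact sets $f_j(\overline{\D_\rho})\subset V$ we have $\kappa\Psi\ge M$ for large $N$, and (\ref{eq:lip}) applies.

By Theorem \ref{thm:exist} there is an $h\in S_\Psi$. Choose $s<1$ so close to $1$ that
\[
s\,|h'(\zeta)|>\kappa\,\Psi(h(\zeta))\qquad\text{for }|\zeta|=s .
\]
Suppose $f_j(\D)\not\subseteq h(\D_s)$, and let $z_0$ be a point of least modulus with $f_j(z_0)\notin h(\D_s)$. Then $z_0\ne0$ and $f_j(z_0)=h(\zeta_0)$ with $|\zeta_0|=s$. Lemma \ref{lem:schwarz} (c) gives
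\[
|f_j'(z_0)|\ge s\,|h'(\zeta_0)|>\kappa\,\Psi(f_j(z_0)),
\]
contrary to (\ref{eq:raise}). Thus $V\subseteq h(\D)$. As $h$ is univalent, $h(\partial\D)$ is disjoint from $h(\D)$, and hence from $V$. So $\Psi=\kappa^{-2}\Phi$ on $h(\partial\D)$, that is, $h\in S_{\kappa^{-2}\Phi}$.\qed

\subsection{The minimal univalent solution}\label{par:min}

\begin{theorem}\label{thm:min}
For every weight $\Phi$ there is a $g^*\in S_\Phi$ with $g^*\prec g$ for all $g\in B_\Phi$.
\end{theorem}

\noindent
{\bf Proof.}
Let $g_1,\dots,g_k\in B_\Phi$ and $\kappa\in(0,1)$. By the compactness argument of \S\ref{par:max}, it suffices to find an $h\in S_{\kappa^2\Phi}$ with $h\prec g_j$ for all $j$.

Since $\Phi$ has a positive minimum on $\overline{\D_M}$, there is a $\rho\in(0,1)$ such that for all $j$
\begin{equation}\label{eq:collar}
|\zeta|\,|g_j'(\zeta)|\ge\kappa\,\Phi(g_j(\zeta))\qquad\text{whenever }\rho<|\zeta|<1\text{ and }|g_j(\zeta)|\le M .
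\end{equation}
The set $K:=\bigcap_jg_j(\overline{\D_\rho})$ is compact and contains $0$. Write $K_\gamma:=\{w:\dist(w,K)\le\gamma\}$, and fix $\gamma>0$ with $K_{5\gamma}\subset g_j(\D)$ for all $j$. With $N:=M/\gamma^2$, the weight
\[
\Psi(w):=\frac{\kappa^2\,\Phi(w)}{1+N\dist(w,K)}
\]
is at most $\gamma$ outside $K_\gamma$. By Theorem \ref{thm:exist} there is an $h\in S_\Psi$, and $|h|\le M$ by (\ref{eq:lip}).

\smallskip
We first show that $h\prec g_j$. The curve $h(\partial\D)$ meets $K_\gamma$. Otherwise the maximum principle would give $|h'|\le\gamma$, and so $h(\partial\D)\subseteq\overline{\D_\gamma}\subseteq K_\gamma$ after all. Thus every $\xi\in\partial\D$ can be joined to a nearest point of $\partial\D\cap h^{-1}(K_\gamma)$ by a circular arc of length at most $\pi$. In the interior of this arc, the continuous extension of $|h'|$ is at most $\gamma$. Integrating $|h'|$ over the corresponding arc of $|z|=r$ and letting $r\to1$, we get $\dist(h(\xi),K)\le(1+\pi)\gamma<5\gamma$.

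For $r$ near $1$, the curve $h(\partial\D_r)$ therefore lies in the simply connected domain $g_j(\D)$, and it winds around no point outside this domain. By the argument principle, $h\prec g_j$.

\smallskip
Next we show that $h(\D)\subseteq K$. If not, then for some $j$ and all $r$ near $1$,
\[
s:=\max_{|z|=r}|g_j^{-1}(h(z))|\in(\rho,1).
\]
Since $\Psi\le\kappa^2\Phi$, we can fix such an $r$ with $|h'|<\kappa\,\Phi\circ h$ on $|z|=r$. We have $h(\D_r)\subseteq g_j(\D_s)$, and there is a point $w=h(z_0)=g_j(\zeta_0)$ with $|z_0|=r$ and $|\zeta_0|=s$. As $|w|\le M$, Lemma \ref{lem:schwarz} (c) and (\ref{eq:collar}) give
\[
\kappa\,\Phi(w)>|h'(z_0)|\ge s\,|g_j'(\zeta_0)|\ge\kappa\,\Phi(w),
\]
which is absurd. So $h(\D)\subseteq K$. Since $\Psi=\kappa^2\Phi$ on $K$, we conclude that $h\in S_{\kappa^2\Phi}$.\qed

\noindent
{\bf Proof of Theorem \ref{thm:main}.}
Take $f^*$ and $g^*$ from Theorems \ref{thm:max} and \ref{thm:min}. Since $f^*\in A_\Phi$ and $g^*\in B_\Phi$, their images are the stated union and intersection. By Lemma \ref{lem:schwarz} (a), $f'(0)<{f^*}'(0)$ for every $f\in A_\Phi\setminus\{f^*\}$, and $g'(0)>{g^*}'(0)$ for every $g\in B_\Phi\setminus\{g^*\}$.\qed

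\section{Appendix}

The comparisons in \S\ref{par:max} and \S\ref{par:min} take place on circles inside $\D$, so they do not depend on the shape of the free boundary. This is convenient, because the free boundary can touch itself.

\begin{example}
Let $h(z):=(e^{\pi z}-1)/\pi$ and $\Phi(w):=\min\{e^{\pi},\max\{e^{-\pi},|1+\pi w|\}\}$. No two points of $\D$ differ by a nonzero integer multiple of $2i$, so $h$ is univalent. Moreover, $|h'|=\Phi\circ h$ in $\D$. Hence $h\in S_\Phi$. However, $h(i)=h(-i)=-2/\pi$.
\end{example}

Here $h^{-1}$ has no continuous extension to $\overline{h(\D)}$, so by Carath\'eodory's theorem $h(\D)$ is not a Jordan domain. The last assertion of Lemma 3.3 (a) and the Jordan curve assertion of Corollary 4.5 in the arXiv version of \cite{BKRW} therefore do not hold as stated. This has no bearing on Theorem \ref{thm:main}.

\end{document}
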